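\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\bd}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Large solutions in pseudoconvex domains]{Large solutions of the complex Monge--Amp\`ere equation in pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $\Om$ be a bounded pseudoconvex domain in $\C^n$. Put
\begin{equation}\label{psi}
\delta(z)=\dist(z,\bd),\qquad \psi=\log (D/\delta),\qquad D=\diam\Om .
\end{equation}
The function $\psi$ is continuous and plurisubharmonic (psh), and $\psi\ge\log 2$. For a locally bounded psh function $u$, let $M(u)$ be its Monge--Amp\`ere measure, normalized so that $M(u)=\det(u_{j\bar k})\,dV$ for smooth $u$. We consider the equations
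\[ M(u)=e^u\,dV, \tag{KE}\]
\[ M(u)=f(z,u)\,dV. \tag{MA}\]
The function $f:\Om\times\R\to[0,\infty)$ is always assumed to be continuous and to satisfy:

\smallskip
\noindent(F1)\quad $t\mapsto f(z,t)^{1/n}$ is convex and non-decreasing.

\smallskip
\noindent(F2)\quad There are positive constants $a,b,c_0$ such that
\[ c_0^{-1}e^{at}\le f(z,t)\le c_0e^{bt}\qquad\text{for } z\in\Om,\ t\ge0 .\]
Thus (KE) is a special case of (MA).

Solutions, subsolutions ($M(u)\ge f(z,u)\,dV$) and supersolutions ($M(u)\le f(z,u)\,dV$) are understood to be locally bounded psh functions. Such a function is \emph{large} if $u(z)\to\infty$ as $z\to\bd$.

Smooth solutions of (KE) correspond to K\"ahler--Einstein metrics with $\mathrm{Ric}=-g$, through $g_{j\bar k}=u_{j\bar k}$ and $u=\log\det(g_{j\bar k})$. Fix an exhaustion $\Om_l\Subset\Om_{l+1}$ of $\Om$ by smooth strongly pseudoconvex domains. By Cheng and Yau \cite{CY}, (KE) has a smooth large solution $U_l$ in $\Om_l$, and $U_l$ decreases to a smooth solution $U$ in $\Om$. By Mok and Yau \cite{MY}, $U$ is large and its metric is complete. No other solution defines a complete metric \cite{CY,MY}.

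The last statement leaves open the uniqueness question for the boundary value problem: is $U$ the only large solution? Equivalently, must a K\"ahler--Einstein metric be complete if its volume form blows up at the boundary? In the punctured disc the answer is no, because of the conical metrics. As far as we know, the question has not been settled for weakly pseudoconvex domains, even when the boundary is smooth.

We show that the answer is governed by the following property of the domain.

\smallskip
\noindent(A)\quad There is an increasing sequence of \emph{bounded} psh functions in $\Om$ which converges to $\psi$ almost everywhere.

\smallskip
Recall that $\Om$ is hyperconvex if it carries a negative psh function which tends to zero at $\bd$.

\begin{theorem}\label{crit}
Let $\Om$ be a bounded pseudoconvex domain.

{\rm(i)} Suppose that (A) holds and that $\delta^{-\eta}\in L^1(\Om)$ for some $\eta>0$. Then $v\le u$ for every subsolution $v$ and every large supersolution $u$ of (MA). In particular (MA) has at most one large solution, and $U$ is the only large solution of (KE).

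{\rm(ii)} Conversely, if $\Om$ is hyperconvex and $U$ is the only large solution of (KE), then (A) holds.
\end{theorem}

We say that $\bd$ has \emph{modulus of continuity} $\omega$ if, near each boundary point and in suitable real orthonormal coordinates, $\Om$ is the region above the graph of a function $F$ with $|F(x)-F(y)|\le C\omega(|x-y|)$. The boundary is \emph{H\"older} if this holds with $\omega(t)=t^\alpha$ for some $\alpha\in(0,1]$.

\begin{theorem}\label{holder}
Let $\Om$ be a bounded pseudoconvex domain with H\"older boundary. Then the conclusions of Theorem \ref{crit}(i) hold. In particular, (KE) has exactly one large solution.
\end{theorem}

The H\"older condition cannot be replaced by continuity, nor by any logarithmic modulus.

\begin{theorem}\label{example}
Let $n\ge3$ and let $N$ be a positive integer. There is a bounded pseudoconvex domain in $\C^n$, whose boundary has modulus of continuity $|\log t|^{-N}$, in which (KE) has a continuum of smooth large solutions.
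\end{theorem}

\begin{remark}
Let $\Om$ be as in Theorem \ref{holder}.

(a) Every large solution of (KE) is smooth, and every K\"ahler metric with $\mathrm{Ric}=-g$ and $\det(g_{j\bar k})\to\infty$ at $\bd$ is complete.

(b) Fefferman's problem \cite{Fe},
\[
(-1)^n\det\begin{pmatrix} r& r_{\bar k}\\ r_j& r_{j\bar k}\end{pmatrix}=1,\quad r>0\ \text{ in }\Om,\qquad r=0\ \text{ on }\bd,
\]
has exactly one solution $r\in C^2(\Om)\cap C(\bar\Om)$. Indeed, the substitution $u=n\log(n+1)-(n+1)\log r$ turns it into $\det(u_{j\bar k})=e^u$ with $u\to\infty$ at $\bd$. The complex Hessian of $u$ is non-singular everywhere and non-negative at a minimum point, so $u$ is psh.
\end{remark}

In $\C^2$ uniqueness can fail in a domain biholomorphic to the bidisc (Remark \ref{bidisc}). We do not know whether it can fail in a domain of $\C^2$ with continuous boundary. Nor do we decide the moduli lying between those of Theorems \ref{holder} and \ref{example}.

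After \cite{CY}, large solutions of complex Monge--Amp\`ere equations were studied by Ivarsson and Matero \cite{IM}, who estimated the rate of blow-up in smooth strongly pseudoconvex domains. Ivarsson \cite{I} obtained Lipschitz regularity and, in certain cases, uniqueness.

For semilinear equations such as $\Delta u=u^q$ and $\Delta u=e^u$, Marcus and V\'eron \cite{MV1,MV3} proved that there is at most one large solution whenever the boundary is locally a continuous graph. Theorem \ref{example} shows that this result does not extend to (KE). We do use two devices from that theory: local translations \cite{MV1}, and a variant of the convexity argument of \cite{MV2}, by which comparable large solutions must coincide. Both are also used in \cite{Ma}.

Bounded psh exhaustion functions were constructed by Kerzman and Rosay \cite{KR} for $C^1$ boundaries, by Demailly \cite{De} for Lipschitz boundaries and by Chen \cite{Ch} for H\"older boundaries. Our verification of (A) combines the patching method of \cite{KR,De} with an iteration over scales akin to that of \cite{Ch}. Recently Wang and Yang \cite{WY} proved that every bounded pseudoconvex domain with continuous boundary is hyperconvex. So the domains of Theorem \ref{example} are hyperconvex. They are Hartogs domains over a version of the worm domain of Diederich and Forn\ae ss \cite{DF}.

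\section{Proof of Theorem \ref{crit}}

An inequality between psh functions which holds a.e.\ holds everywhere. We also need the following facts about locally bounded psh functions.

\smallskip
\noindent(P1) If $\{u<v\}$ is relatively compact, then $\int_{\{u<v\}}M(v)\le\int_{\{u<v\}}M(u)$. The operator $M$ is weakly continuous along locally uniformly bounded monotone sequences which converge a.e. If $P$ is the largest psh minorant of a bounded continuous function $g$, then $M(P)=0$ in $\{P<g\}$. See \cite{BT}.

\smallskip
\noindent(P2) $M(v_1+v_2)\ge M(v_1)+M(v_2)$. If $M(v_i)\ge g_i^n\,dV$ with $g_i\ge0$, then $M(v_1+v_2)\ge(g_1+g_2)^n\,dV$. This follows from the inequality for mixed Monge--Amp\`ere measures, see \cite{Di}.

\smallskip
\noindent(P3) If $B$ is a ball and $0\le g\in L^2(B)$, there is a psh function $h\in C(\bar B)$ with $M(h)=g\,dV$ and $h=0$ on $\partial B$ (Ko\l odziej \cite{Ko}).

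\smallskip
\noindent(P4) If $\Om$ is hyperconvex, there is a psh function $\varphi\in C(\bar\Om)$ with $M(\varphi)=dV$ and $\varphi=0$ on $\bd$ (B\l ocki \cite{B1}).

\smallskip
By (P2) and (F1), a convex combination of subsolutions of (MA) is a subsolution. The first two lemmas below are standard.

\begin{lemma}\label{comp}
Let $u,v$ be locally bounded psh functions in a bounded domain $G$, with $\liminf(u-v)\ge0$ at $\partial G$. If $M(u)\le M(v)$ on the set $\{u<v\}$, then $v\le u$ in $G$.
\end{lemma}

The condition on the measures holds if $v$ is a subsolution and $u$ is a supersolution of an equation whose right hand side is non-decreasing in the unknown.

\begin{proof}
Choose $R$ so that $|z|^2-R\le-1$ in $G$, and put $v_s=v+s(|z|^2-R)$. If the assertion is false, then $E=\{u<v_s\}$ is non-empty for small $s>0$, and hence has positive volume. Moreover $E\Subset G$ and $E\subset\{u<v\}$. By (P1) and (P2),
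\[ \int_EM(v)+s^n\,\mathrm{vol}(E)\le\int_EM(v_s)\le\int_EM(u)\le\int_EM(v)<\infty, \]
which is impossible.
\end{proof}

\begin{lemma}\label{KO}
{\rm(i)} There is a constant $A$ such that $v\le A\psi$ for every subsolution $v$ of (MA).

{\rm(ii)} Every subsolution of (KE) is dominated by $U$, and
\begin{equation}\label{Upsi}
\psi-C\le U\le A\psi .
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $z_0\in\Om$ and $r<\delta(z_0)$. In the ball $B_r(z_0)$ the function
\[ w=C_1-\frac{n+1}{a}\log(r^2-|z-z_0|^2) \]
satisfies $\det(w_{j\bar k})=\big(\frac{n+1}{a}\big)^nr^2e^{a(w-C_1)}$. If $C_1=C_1(n,a,c_0,D)$ is large, then $w\ge0$ and, by (F2), $w$ is a supersolution. Lemma \ref{comp} gives $v(z_0)\le w(z_0)$. Now let $r\to\delta(z_0)$ and use $\psi\ge\log2$.

(ii) By Lemma \ref{comp}, a subsolution is dominated by $U_l$ in $\Om_l$ for every $l$, hence by $U$. The function $w=\psi+e^{-\psi}$ is psh. Since $|\nabla\psi|=1/\delta$ a.e.,
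\[ M(w+|z|^2)\ge\tfrac14\Delta w\ge\tfrac14e^{-\psi}|\nabla\psi|^2\,dV=(2D)^{-2}e^{\psi}\,dV. \]
Therefore $w+|z|^2-C$ is a subsolution of (KE) when $C$ is large. This gives the first inequality in \eqref{Upsi}. The second follows from (i).
\end{proof}

\begin{lemma}\label{weakA}
Suppose that there are bounded psh functions $v_j\le\psi$ and a constant $c\in(0,1)$ such that $\sup_jv_j\ge c\psi$ a.e. Then (A) holds.
\end{lemma}

\begin{proof}
For $k\ge1$ let $P_k$ be the largest psh minorant of $\min(\psi,k)$. These functions are bounded, and they increase a.e.\ to a psh function $P$ with $c\psi\le P\le\psi$. By (P1), $M(P)=0$ in the open set $\{P<\psi\}$.

Put $s=c/2$ and $v=(1-s)P_k+s\psi$. Then $P-v\to\infty$ at $\bd$, and $\{P<v\}\subset\{P<\psi\}$. By Lemma \ref{comp}, $v\le P$. Letting $k\to\infty$ we get $(1-s)P+s\psi\le P$ a.e. Thus $P=\psi$.
\end{proof}

\noindent\textbf{Part 1.} \textit{Proof of (i).}

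We first construct bounded subsolutions. Let $v_j\uparrow\psi$ be as in (A) and put $\eps=\eta/2b$. The function $c_0e^{b\eps\psi}$, extended by zero to a ball containing $\Om$, is square integrable. By (P3) there is a psh function $h$ such that
\[ M(h)=c_0e^{b\eps\psi}\,dV,\qquad -C_0\le h\le0\qquad\text{in }\Om . \]
Put $w_j=\eps v_j+h$. Since $w_j\le\eps\psi$,
\[ M(w_j)\ge M(h)\ge f(z,\eps\psi)\,dV\ge f(z,w_j)\,dV . \]
So $w_j$ is a bounded subsolution, and $\lim w_j\ge\eps\psi-C_0$ a.e.

Let $v$ be a subsolution and $u$ a large supersolution. Suppose that, for some $\theta\in[0,1)$,
\begin{equation}\label{theta}
u-\theta v\to\infty\quad\text{at }\bd .
\end{equation}
Since $w_j$ is bounded, Lemma \ref{comp} applies to $u$ and the subsolution $\theta v+(1-\theta)w_j$. Letting $j\to\infty$ we obtain
\begin{equation}\label{gain}
u\ge\theta v+(1-\theta)(\eps\psi-C_0)\quad\text{in }\Om .
\end{equation}
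Put $s=\min(\frac12,\frac{\eps}{2A})$ and $\theta'=\theta+s(1-\theta)$. By \eqref{gain} and Lemma \ref{KO}(i),
\[ u-\theta'v\ge(1-\theta)(\eps\psi-C_0-sv)\ge(1-\theta)\Big(\frac\eps2\psi-C_0\Big). \]
Hence \eqref{theta} holds with $\theta'$ in place of $\theta$.

As $u$ is large, \eqref{theta} holds for $\theta=0$. By induction \eqref{theta}, and with it \eqref{gain}, holds for $\theta=1-(1-s)^k$, $k=0,1,\dots$. Letting $k\to\infty$ in \eqref{gain} we get $u\ge v$.

\medskip
\noindent\textbf{Part 2.} \textit{Proof of (ii).}

By \cite{CKNS}, for each $k\ge1$ there is a solution $u_{k,l}\in C^\infty(\bar\Om_l)$ of (KE) with $u_{k,l}=k$ on $\partial\Om_l$. If $\varphi$ is as in (P4), then $k+e^{k/n}\varphi$ is a subsolution. By Lemma \ref{comp} and the maximum principle,
\[ k+e^{k/n}\varphi\le u_{k,l}\le k, \]
and $u_{k,l}$ decreases with $l$ and increases with $k$. By (P1), $u_k=\lim_lu_{k,l}$ is a bounded solution in $\Om$, and it tends to $k$ at $\bd$.

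Since $u_k\le U$, the sequence $u_k$ increases a.e.\ to a solution of (KE). This solution is large, so by assumption it equals $U$. Put $v_k=\max(u_k/A,\log2)$. These are bounded psh functions and, by \eqref{Upsi},
\[ v_k\le\psi,\qquad \sup_kv_k\ge\max\Big(\frac{\psi-C}{A},\,\log2\Big)\ge c\psi\quad\text{a.e.} \]
for some $c>0$. Lemma \ref{weakA} yields (A). \qed

\section{Proof of Theorem \ref{holder}}

We verify the two hypotheses of Theorem \ref{crit}(i).

Near a boundary point write $\Om=\{x_{2n}>F(x')\}$, where $F$ is H\"older of order $\alpha$. Let $\xi$ be the unit vector of the $x_{2n}$ axis and put $d=x_{2n}-F(x')$. The function $d$ is H\"older of order $\alpha$ and vanishes on $\bd$. Therefore, in a smaller neighborhood and for small $t>0$,
\[ \delta\le d\le C\delta^\alpha\ \text{ in }\Om,\qquad d(z+t\xi)=d(z)+t . \]
By Fubini's theorem it follows that $\delta^{-\eta}\in L^1(\Om)$ for $\eta<\alpha$.

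It also follows that there are finitely many open balls $B_i'\Subset B_i$ with $\bar\Om\subset\bigcup B_i'$, vectors $\xi_i$, and constants $c,t_0>0$, with the following property. If $z\in\Om\cap B_i$ and $0<t\le t_0$, then $z+t\xi_i\in\Om$ and
\begin{equation}\label{shift}
c\,(\delta(z)+t)^{1/\alpha}\le\delta(z+t\xi_i)\le\delta(z)+t .
\end{equation}
(For the balls $B_i\Subset\Om$ we take $\xi_i=0$.)

Let $T\ge1$ and $t=t_0e^{-T}$. By \eqref{shift} and the inequality $\psi\ge\log2$, the ratio of $\psi(z+t\xi_i)$ to $\min(\psi(z),T)$ lies between two positive constants independent of $z$, $i$ and $T$. Multiplying $\psi(\cdot+t\xi_i)$ by a suitable constant, we obtain continuous psh functions $p_{i,T}$ in $\Om\cap B_i$ such that
\begin{equation}\label{piT}
\kappa\min(\psi/T,1)\le p_{i,T}\le\min(\psi/T,1).
\end{equation}
Here $\kappa\in(0,1)$ is independent of $i$ and $T$.

On the overlaps these functions agree only up to a bounded factor. For patching we need local functions which agree up to a bounded additive error.

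\medskip
\noindent\textbf{Part 1.} \textit{Local approximation of $\log\psi$.}

Put $K=2/\kappa$ and
\[ g_{i,m}=m+\frac4\kappa\,p_{i,K^m},\qquad m=0,1,\dots \]
Fix an integer $j\ge1$. Call an index $m\in\{0,\dots,j\}$ \emph{admissible} at $z$ if $\psi(z)>K^{m-1}$. The index $0$ is always admissible, because $1/K<\frac12<\log 2$. If $m(z)$ is the largest admissible index, then
\begin{equation}\label{mz}
\min(\psi(z),K^j)\le K^{m(z)}\le K\min(\psi(z),K^j).
\end{equation}
For $z\in\Om\cap B_i$ define
\[ \Lambda_i(z)=\max\{g_{i,m}(z):\ m\text{ is admissible at }z\}. \]
By \eqref{piT},
\begin{equation}\label{Li}
m(z)\le\Lambda_i(z)\le m(z)+4/\kappa .
\end{equation}

The set of admissible indices is locally constant, except at points where $\psi=K^{m-1}$ for some $m\in\{1,\dots,j\}$. At such a point \eqref{piT} gives
\[ g_{i,m}\le m+2<m+3\le g_{i,m-1}. \]
In a neighborhood of the point the index $m-1$ is admissible, and the index $m$ can be dropped from the maximum. Thus $\Lambda_i$ is locally the maximum of a fixed finite family of continuous psh functions. Hence it is psh.

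\medskip
\noindent\textbf{Part 2.} \textit{Patching.}

Choose $\chi_i\in C_c^\infty(B_i)$ with $0\le\chi_i\le1+4/\kappa$ and $\chi_i=1+4/\kappa$ in $B_i'$. Choose $\mu>0$ so that all the functions $\chi_i+\mu|z|^2$ are psh. These choices do not depend on $j$. Put
\[ \Lambda(z)=\max_{i:\,z\in B_i}\big(\Lambda_i(z)+\chi_i(z)\big)+\mu|z|^2,\qquad z\in\Om . \]
A point of $\Om\cap\partial B_i$ lies in some $B_k'$. Near this point $\chi_i=0$, so by \eqref{Li} the $i$-th term, where defined, is smaller than the $k$-th. Therefore $\Lambda$ is psh in $\Om$.

By \eqref{Li}, $|\Lambda(z)-m(z)|\le C$ with $C$ independent of $j$. By \eqref{mz}, the psh function $v_j=K^{\Lambda-C-1}$ satisfies
\[ K^{-2C-1}\min(\psi,K^j)\le v_j\le\min(\psi,K^j). \]
Now (A) follows from Lemma \ref{weakA}. \qed

\section{Proof of Theorem \ref{example}}

We first construct a family of smooth large solutions $u^\lambda$, $0<\lambda<1$, in an arbitrary bounded pseudoconvex domain. Then we give a condition under which they are distinct, and a domain which satisfies it.

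The following result of Cheng and Yau \cite[\S4]{CY} will be used. Let $G=\{r<0\}$ be a smooth bounded domain, with a defining function $r$ which is smooth and strictly psh near $\bar G$, and let $h\in C^\infty(\bar G)$. Then the equation $\det(u_{j\bar k})=e^{u+h}$ has a smooth strictly psh solution in $G$ such that
\begin{equation}\label{CYb}
u+(n+1)\log|r|=O(1),\qquad \Delta u=O(r^{-2}).
\end{equation}

\begin{lemma}\label{family}
Let $\Om$ be a bounded pseudoconvex domain and let $0<\lambda<1$. There are a constant $C_1$ and psh functions $u_j$ in $\Om$, defined for large $j$, such that
\begin{equation}\label{uj}
\lambda U-C_1\le u_j\le\min(U,\lambda U+j).
\end{equation}
A subsequence of $\{u_j\}$ converges locally uniformly to a smooth large solution $u^\lambda$ of (KE).
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth convex non-decreasing function on $\R$ with $t^+\le\chi(t)\le(t+1)^+$. For positive integers $j\ge1+\min U$ put $h_j=(1-\lambda)\chi(U-j)$. Then $h_j$ is smooth and psh, it vanishes where $U\le j-1$, and
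\begin{equation}\label{hj}
(1-\lambda)(U-j)^+\le h_j\le(1-\lambda)(U-\min U).
\end{equation}
Let $u_{j,l}$ be the Cheng--Yau solution of
\begin{equation}\label{twist}
M(u)=e^{u+h_j}\,dV
\end{equation}
in $\Om_l$. In the rest of this proof $C$ and $C_1$ denote constants independent of $j$ and $l$.

Since $M(\lambda U)=\lambda^ne^U\,dV$, \eqref{hj} shows that $\lambda U-C_1$ is a subsolution of \eqref{twist} when $C_1$ is large. By Lemma \ref{comp} and \eqref{hj},
\begin{equation}\label{low}
u_{j,l}\ge\lambda U-C_1,\qquad u_{j,l}+h_j\le u_{j,l}/\lambda+C .
\end{equation}
By Lemma \ref{comp} and (P1), as $l\to\infty$ the functions $u_{j,l}$ decrease to a solution $u_j$ of \eqref{twist} in $\Om$. Further, $M(u_j+h_j)\ge M(u_j)$, so $u_j+h_j$ is a subsolution of (KE). By Lemma \ref{KO}(ii), $u_j\le U-h_j$. Together with \eqref{hj} and \eqref{low} this proves \eqref{uj}.

Next we estimate second derivatives. Write $u=u_{j,l}$ and
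\[ S=\sum_ku_{k\bar k},\qquad L=\sum_{p,q}u^{p\bar q}\partial_p\partial_{\bar q}, \]
where $(u^{p\bar q})$ is the inverse of the complex Hessian of $u$. The Aubin--Yau inequality \cite{Y}, with the flat background metric, reads
\[ L\log S\ge S^{-1}\sum_k\big(\log\det(u_{p\bar q})\big)_{k\bar k}. \]
The right hand side is non-negative, because $u+h_j$ is psh. Consider
\[ Q=\log S-\frac2\lambda u+|z|^2 . \]
By \eqref{CYb}, $Q\to-\infty$ at $\partial\Om_l$. At a maximum point of $Q$,
\[ 0\ge LQ\ge-\frac{2n}\lambda+\sum_ku^{k\bar k}. \]
At this point every eigenvalue of $(u_{p\bar q})$ is at least $\lambda/2n$. Hence, by \eqref{low},
\[ S\le C\det(u_{p\bar q})\le Ce^{u/\lambda},\qquad Q\le C-u/\lambda\le C \]
there. Consequently
\begin{equation}\label{lap}
\Delta u_{j,l}\le Ce^{2u_{j,l}/\lambda}\quad\text{in }\Om_l .
\end{equation}

Fix $l_0$. For all large $j$ and $l$, the function $u_{j,l}$ solves (KE) in $\Om_{l_0}$ and satisfies $\lambda U-C_1\le u_{j,l}\le U_{l_0}$ there. By \eqref{lap}, its gradient and complex Hessian are locally bounded in $\Om_{l_0}$, uniformly in $j$ and $l$. The complex Evans--Krylov estimate (see \cite{B2}) and the Schauder estimates give uniform local bounds on all derivatives. These bounds pass to $u_j$. So a subsequence of $\{u_j\}$ converges locally uniformly to a smooth solution $u^\lambda$ of (KE). It is large by \eqref{uj}.
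\end{proof}

Let $H=\{\zeta\in\C:\re\zeta\ge1\}$. For $\zeta\in H$ write $x=\re\zeta$ and $\ell=1+\log|\zeta|$. Both functions are harmonic.

\begin{lemma}\label{disc}
Let $\Om$ be a bounded pseudoconvex domain. Suppose that $\phi$ is a holomorphic map from a neighborhood of $H$ into $\Om$, and that
\begin{equation}\label{growth}
x-C\le\psi\circ\phi\le C(x+\ell)\quad\text{in }H .
\end{equation}
Then the solutions $u^\lambda$, $0<\lambda<1$, differ from each other and from $U$.
\end{lemma}

\begin{proof}
For a psh function $v\le U$, let $\sigma(v)$ be the infimum of the numbers $s\ge0$ such that $(v\circ\phi-sx)/\ell$ is bounded above in $H$. By \eqref{Upsi} and \eqref{growth}, $1\le\sigma(U)<\infty$, and $U\circ\phi\le C_2\ell$ on $\partial H$ for some constant $C_2$.

If $s>\sigma(v)$, the subharmonic function $v\circ\phi-sx-C_2\ell$ is non-positive on $\partial H$ and is bounded above by a multiple of $\ell$. By the Phragm\'en--Lindel\"of theorem it is non-positive in $H$. Thus
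\begin{equation}\label{PL}
v\circ\phi\le\sigma(v)\,x+C_2\ell\quad\text{in }H,
\end{equation}
and $C_2$ does not depend on $v$.

By \eqref{uj}, $\sigma(u_j)\le\lambda\sigma(U)$. Applying \eqref{PL} to $u_j$ and passing to the limit, we find that $\sigma(u^\lambda)\le\lambda\sigma(U)$. The reverse inequality follows from $u^\lambda\ge\lambda U-C_1$. Hence $\sigma(u^\lambda)=\lambda\sigma(U)$, which proves the lemma.
\end{proof}

\noindent\textit{Conclusion of the proof.} It remains to construct a domain with the required boundary regularity and a map satisfying \eqref{growth}.

\medskip
\noindent\textbf{Part 1.} \textit{The domain.}

Write $z=(z_1,z_2,z')$ with $z'\in\C^{n-2}$. Put
\[ \tau=\log|z_1|,\qquad \rho=\re(z_2e^{-i\tau}),\qquad \gamma=\cos\frac{\tau}{N+1}, \]
and let $\omega(t)=|\log t|^{-N}$, $\omega(0)=0$. Define $\Om$ by the four inequalities $r_k<0$, where
\begin{align*}
r_1&=|\tau|-(N+1)\pi/2, & r_2&=|z_2|-2,\\
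r_3&=|z'|-1/e, & r_4&=\gamma^{N+1}\omega(|z'|)-\rho .
\end{align*}
Let
\[ W=\{r_1<0,\ r_2<0,\ \rho>0\}\subset\C^2,\qquad \Phi=(\gamma^{N+1}/\rho)^{1/N}\ \text{ in }W. \]
Then
\begin{equation}\label{Hart}
\Om=\{z:\ (z_1,z_2)\in W,\ \ \log|z'|+\max(\Phi,1)<0\}.
\end{equation}
The set $W$ is a bundle of half-discs over an annulus. So $\Om$ is bounded and connected.

Choose a local branch $\log z_1=\tau+iy$. The holomorphic functions
\[ X=\exp\Big(-\frac{i\log z_1}{N+1}\Big),\qquad Y=z_2\exp(-i\log z_1) \]
satisfy $\re X=e^{y/(N+1)}\gamma$ and $\re Y=e^y\rho$. In particular the condition $\rho>0$ is locally the condition $\re Y>0$, so $W$ is pseudoconvex. Moreover
\[ \Phi=(\re X)^{1+1/N}(\re Y)^{-1/N}. \]
The function $s^{1+1/N}t^{-1/N}$ is convex for $s,t>0$. Therefore $\Phi$ is psh in $W$ and, by \eqref{Hart}, $\Om$ is pseudoconvex.

\medskip
\noindent\textbf{Part 2.} \textit{Regularity of the boundary.}

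Let $w=(w_1,w_2,w')\in\bd$, and call $r_k$ active if $r_k(w)=0$. For small $\eps>0$ define $\xi=(\xi_1,\xi_2,\xi')$ as follows. Put
\[ \xi_2=\tfrac32e^{i\tau(w)}-w_2 . \]
Put $\xi_1=-\eps\,\mathrm{sign}(\tau(w))\,w_1$ if $r_1$ is active, and $\xi_1=0$ otherwise. Put $\xi'=-\eps w'$ if $r_3$ is active, and $\xi'=0$ otherwise.

For every active $r_k$, the derivative $\partial_\xi r_k$ exists and is continuous near $w$. For $r_4$ this is because $\xi'=0$ unless $|w'|=1/e$. We claim that $\partial_\xi r_k(w)<0$. This is clear for $r_1$ and $r_3$. If $r_2$ is active, then $\re(\bar w_2\xi_2)\le3-4<0$. If $r_4$ is active, then $\rho(w)\le1$ and
\[ \partial_\xi r_4(w)=\rho(w)-\tfrac32+O(\eps)<0 . \]

Let $r$ be the maximum of the active functions. Near $w$ we have $\Om=\{r<0\}$, and $r(z+t\xi)\le r(z)-ct$ for small $t>0$, with $c>0$. Write $z=w+p+t\xi$, where $p$ is orthogonal to $\xi$ in $\R^{2n}$. For small $p$, the function $t\mapsto r(w+p+t\xi)$ has exactly one small zero $F(p)$, and locally $\Om=\{t>F(p)\}$.

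The function $\omega$ is concave near $0$ and smooth in $(0,1)$. Hence $r$ has modulus of continuity $C\omega$ near $w$, and
\[ c\,|F(p)-F(q)|\le\big|r(w+p+F(q)\xi)-r(w+q+F(q)\xi)\big|\le C\omega(|p-q|). \]
Thus $\bd$ has modulus of continuity $\omega$.

\medskip
\noindent\textbf{Part 3.} \textit{The map.}

Using principal branches, define
\[ \phi(\zeta)=\big(\zeta^{i(N+1)},\ \zeta^{-N},\ 0\big). \]
At the point $\phi(\zeta)$ we have $\tau=-(N+1)\arg\zeta$, and therefore
\[ \gamma=x/|\zeta|,\qquad \rho=x/|\zeta|^{N+1},\qquad \Phi=x . \]
So $\phi$ maps a neighborhood of $H$ into $\Om$. By \eqref{Hart}, $\delta(\phi(\zeta))\le e^{-x}$ for $\zeta\in H$. This is the first inequality in \eqref{growth}.

The functions $\gamma$ and $\rho$ are Lipschitz near $\bar W$, and at $\phi(\zeta)$ both are at least $|\zeta|^{-N-1}$. Consider the ball in $\C^2$ with center $(\zeta^{i(N+1)},\zeta^{-N})$ and radius $c|\zeta|^{-N-1}$. If $c=c(N)$ is small, then in this ball $|z_2|<2$, and $\gamma$ and $\rho$ stay within a factor $2$ of their values at the center. Hence the ball lies in $W$, and $\Phi\le2^{(N+2)/N}x\le8x$ there. By \eqref{Hart},
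\[ \delta(\phi(\zeta))\ge\min\big(c|\zeta|^{-N-1},\,e^{-8x}\big). \]
This is the second inequality in \eqref{growth}. The theorem now follows from Lemmas \ref{family} and \ref{disc}. \qed

\begin{remark}\label{bidisc}
Let $I(z_1)=\exp\big(-\frac{1+z_1}{1-z_1}\big)$ and
\[ \Om=\{z\in\C^2:\ |z_1|<1,\ |z_2|<|I(z_1)|\}. \]
This domain is biholomorphic to the bidisc. Put $\phi(\zeta)=\big(\frac{\zeta-1}{\zeta+1},0\big)$. Harnack's inequality for $-\log|I|$ gives
\[ \min\big(\tfrac14|\zeta|^{-2},\,e^{-3x}\big)\le\delta(\phi(\zeta))\le e^{-x}\qquad\text{for }\zeta\in H. \]
By Lemma \ref{disc}, (KE) has a continuum of smooth large solutions in $\Om$. By Theorem \ref{holder} it has only one in the bidisc. For the related role of singular inner functions in the Gauss curvature equation on the disc, see \cite{Iv}.
\end{remark}

\end{document}
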